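# A short proof of Evseev's theorems on reduced zeta functions of Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evseev proved that "removable" matrix entries may be set to zero when computing a reduced zeta function, and that reduced zeta functions are multiplicative over direct sums (for subalgebras, under an extra hypothesis). We derive both theorems from one change of variables supplied by Bézout's identity. The proof uses no induction, no fibration formula and no fixed point theorem, and it gives congruences in the Grothendieck ring of varieties. In a separate section we answer a question of Evseev by showing that the extra hypothesis cannot be dropped.

## 1. Statements and previous work

Let $\mathcal O=\mathbb C[[t]]$. A *Lie lattice* is a Lie algebra $L$ over $\mathcal O$ that is free of finite rank. Subalgebras and ideals are always $\mathcal O$-submodules, and codimension is taken over $\mathbb C$. The symbol $*$ stands for $\le$ (subalgebras) or $\lhd$ (ideals).

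A submodule of codimension $k$ contains $t^kL$. The subalgebras, or ideals, of codimension $k$ therefore form a closed subvariety $X_k^*(L)$ of the Grassmannian of $L/t^kL$. The *motivic zeta function* [dSL] and the *reduced zeta function* [E] are
$$P_L^*(T)=\sum_{k\ge0}[X_k^*(L)]\,T^k,\qquad R_L^*(T)=\sum_{k\ge0}\chi(X_k^*(L))\,T^k .$$
Here $[X]$ is the class of $X$ in the Grothendieck ring of complex varieties. The Euler characteristic $\chi$ is a homomorphism from this ring to $\mathbb Z$, and $\chi(\mathbb C^\times)=0$.

We write $\equiv$ for congruence modulo $[\mathbb C^\times]$, taken coefficientwise for series. Applying $\chi$ turns every such congruence into an equality.

Fix a basis $x_1,\dots,x_d$ of $L$ and write elements of $L$ as rows. For $\mathbf n\in\mathbb Z_{\ge0}^d$ put $|\mathbf n|=\sum n_i$. Let $\mathcal T_{\mathbf n}$ be the set of upper triangular matrices with diagonal $t^{n_1},\dots,t^{n_d}$ whose entries $a_{ij}$, for $i<j$, are polynomials in $t$ of degree less than $n_j$. It is an affine space, with the coefficients of the $a_{ij}$ as coordinates.

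Let $\mathcal F^*_{\mathbf n}=\mathcal F^*_{\mathbf n}(L)$ consist of the $M\in\mathcal T_{\mathbf n}$ whose row span $\langle M\rangle$ is a subalgebra, respectively an ideal. For a set $C$ of pairs $(i,j)$ with $i<j$, put
$$\mathcal F^*_{\mathbf n,C}=\{M\in\mathcal F^*_{\mathbf n}: a_{ij}=0\text{ for all }(i,j)\in C\}.$$

Call $(i,j)$ *$*$-removable* if there are integers $l_1,\dots,l_d$ with $l_i\ne l_j$ such that, for every $z\in\mathbb C^\times$, the $\mathcal O$-linear map $x_r\mapsto z^{l_r}x_r$ takes subalgebras to subalgebras, respectively ideals to ideals. Evseev's *removable* pairs are those for which these maps can be chosen to be automorphisms. They are $*$-removable for both values of $*$.

**Theorem A.** *If $C$ is a set of $*$-removable pairs, then $P_L^*(T)\equiv\sum_{\mathbf n}[\mathcal F^*_{\mathbf n,C}]\,T^{|\mathbf n|}$. In particular,*
$$R_L^*(T)=\sum_{\mathbf n}\chi(\mathcal F^*_{\mathbf n,C})\,T^{|\mathbf n|}.$$

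**Theorem B.** *Let $L$ and $N$ be Lie lattices. Then $P^*_{L\oplus N}\equiv P^*_LP^*_N$, and hence $R^*_{L\oplus N}=R^*_LR^*_N$, in each of the following cases:*

1. *$*$ is $\lhd$.*
2. *$*$ is $\le$, and $L$ has a basis $x_1,\dots,x_d$ with the following property. For each $i$ there are integers $l_{i1},\dots,l_{id}$, with $l_{ii}\ne0$, such that $x_r\mapsto z^{l_{ir}}x_r$ is an automorphism of $L$ for every $z\in\mathbb C^\times$.*

These contain the main theorems of Evseev's paper, [E, Theorems 3.2 and 3.3], at full strength.

**Previous proofs.** Reduced zeta functions have since been studied in [R, LV, SV], among other papers, but the only proofs of these theorems that I know in the literature are Evseev's. They rest on the following fibration formula from o-minimal geometry [vdD, Chapter 4, §2].

> **(F)** If every fibre of a constructible map $X\to Y$ has Euler characteristic $e$, then $\chi(X)=e\,\chi(Y)$.

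For the first theorem, Evseev inducts on $|C|$, stratifies by the valuation of one entry, and maps each stratum to $\mathbb C^\times$. He then applies (F) twice: to compare the fibres, and to pass from the fibres to the stratum. Multiplicativity for ideals has a separate proof, which uses a second fibration and determines its fibres.

One could instead invoke Białynicki-Birula's fixed point theorem for $\mathbb C^\times$-actions [BB], or Hu's version for additive invariants [H, Corollary 2.4]. This moves the work into that theorem, whose proof uses generic quotients, a rational point on the generic fibre, and noetherian induction (see [H, Theorem 2.2]).

**What is new.** The use of diagonal symmetries is Evseev's idea, and splitting off factors $\mathbb C^\times$ is Białynicki-Birula's. There are two simplifications here.

- We sort the matrices by which of their coefficients are nonzero. Every unwanted piece is then a product $\mathbb C^\times\times Y$, by an explicit formula. This treats all of $C$ at once and eliminates (F). The only properties of $\chi$ used are the two stated after the definition of $R_L^*$.
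- Rescaling one summand of $L\oplus N$ preserves ideals, although it need not be an automorphism. So the ideal case of Theorem B needs no separate fibration argument.

Section 2 contains the complete proofs of Theorems A and B and uses no result of [E].

In the remark following his Theorem 3.3, Evseev asks whether $R^\le$ is always multiplicative. I know of no earlier answer. Section 3 proves the following.

**Theorem C.** *There are nilpotent Lie lattices $L,N$ of rank at most $8$ with $R^\le_{L\oplus N}\ne R^\le_LR^\le_N$.*

## 2. Proof of Theorems A and B

A *diagonal action* of $\mathbb C^\times$ on $\mathbb C^p$ is one of the form $z\cdot y=(z^{w_s}y_s)_s$, with integer *weights* $w_s$.

**Lemma.** *Let $X\subseteq\mathbb C^p$ be constructible and let $I\subseteq\{1,\dots,p\}$. Suppose that each $s\in I$ has nonzero weight for some diagonal action preserving $X$. Then*
$$[X]\equiv[\{y\in X: y_s=0\text{ for all }s\in I\}].$$

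*Proof.* Partition $X$ into the sets $X_S=\{y\in X: y_s\ne0\iff s\in S\}\subseteq(\mathbb C^\times)^S$. It suffices to show that $[X_S]\equiv0$ whenever $S$ meets $I$.

For such an $S$, some diagonal action preserving $X_S$ has weights $(w_s)_{s\in S}$ that are not all zero. Divide these weights by their greatest common divisor $g$. The new action still preserves $X_S$, because every $z\in\mathbb C^\times$ is a $g$-th power.

Now choose integers $c_s$ with $\sum_{s\in S}c_sw_s=1$, and put $u(y)=\prod_{s\in S}y_s^{c_s}$. Then $u(z\cdot y)=z\,u(y)$. Hence
$$\mathbb C^\times\times\{y\in X_S:u(y)=1\}\longrightarrow X_S,\qquad (z,y)\longmapsto z\cdot y,$$
is an isomorphism, with inverse $y\mapsto\bigl(u(y),\,u(y)^{-1}\cdot y\bigr)$. ∎

**Hermite coordinates.** By Hermite normal form, every submodule of codimension $k$ is $\langle M\rangle$ for exactly one $M\in\bigsqcup_{|\mathbf n|=k}\mathcal T_{\mathbf n}$. We recall why this standard parametrisation is algebraic.

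Let $W\subset L$ be the space of rows whose $j$-th entry is a polynomial of degree less than $n_j$, for every $j$. Division with remainder by the successive rows of $M$ gives $L=\langle M\rangle\oplus W$, and the projection $\rho_M\colon L\to W$ depends polynomially on $M$. Conversely, the $i$-th row of $M$ is $t^{n_i}x_i-\rho_M(t^{n_i}x_i)$. Projections onto $W$ give the usual affine coordinates on the Grassmannian chart of complements to $W$. So $M\mapsto\langle M\rangle$ embeds $\mathcal T_{\mathbf n}$ as a closed subvariety of that chart. Therefore $\mathcal F^*_{\mathbf n}$ is closed in $\mathcal T_{\mathbf n}$, and
$$P_L^*(T)=\sum_{\mathbf n}[\mathcal F^*_{\mathbf n}]\,T^{|\mathbf n|}.\tag{1}$$

**Proof of Theorem A.** Let $l_1,\dots,l_d$ witness the $*$-removability of a pair in $C$, and put $D_z=\operatorname{diag}(z^{l_1},\dots,z^{l_d})$. The map $x_r\mapsto z^{l_r}x_r$ takes $\langle M\rangle$ to $\langle MD_z\rangle=\langle D_z^{-1}MD_z\rangle$. So $\mathcal F^*_{\mathbf n}$ is preserved by the diagonal action
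$$M\mapsto D_z^{-1}MD_z,\qquad\text{that is,}\qquad a_{ij}\mapsto z^{l_j-l_i}a_{ij}.\tag{2}$$
Every coefficient of the entry indexed by the chosen pair has nonzero weight. The Lemma, with $I$ indexing all coefficients of all $a_{ij}$ with $(i,j)\in C$, gives $[\mathcal F^*_{\mathbf n}]\equiv[\mathcal F^*_{\mathbf n,C}]$. Substitute this in (1). ∎

**Proof of Theorem B.** Take a basis $x_1,\dots,x_d$ of $L$ (the given one in case 2), followed by a basis of $N$. Let $C$ be the set of pairs $(i,j)$ with $i\le d<j$. All these pairs are $*$-removable in $L\oplus N$:

1. For ideals, use $\sigma_z(x,y)=(zx,y)$. It satisfies $[\sigma_zv,v']=\sigma_z[v,v']$, so it takes ideals to ideals.
2. For subalgebras, extend $x_r\mapsto z^{l_{ir}}x_r$ by the identity on $N$.

A matrix whose entries in $C$ vanish is block diagonal, so its row span is $A\oplus B$ with $A\subseteq L$ and $B\subseteq N$. This is a subalgebra, or an ideal, exactly when $A$ and $B$ both are. Thus
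$$\mathcal F^*_{(\mathbf n,\mathbf m),C}(L\oplus N)=\mathcal F^*_{\mathbf n}(L)\times\mathcal F^*_{\mathbf m}(N),$$
and Theorem A and (1) give the result. ∎

**Remark.** If every pair is $*$-removable, only diagonal matrices survive. Then $R_L^*(T)$ is the sum of $T^{|\mathbf n|}$ over those $\mathbf n$ for which $\bigoplus_i t^{n_i}\mathcal Ox_i$ is a subalgebra, respectively an ideal. This formula is the starting point for the examples and functional equations in [E, §§4–5]. Those deductions, which use Stanley's reciprocity theorem for the functional equations, are unchanged.

## 3. Proof of Theorem C

Nothing in this section is needed for Theorems A and B. Here we do use (F), together with the following theorem of Dixmier and Lister [DL]: *there is an 8-dimensional complex Lie algebra all of whose derivations are nilpotent.*

We also use the Lemma for a single diagonal action preserving $X$, with $I$ the set of coordinates of nonzero weight. It gives
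$$\chi(X)=\chi(\text{fixed points in }X).\tag{3}$$

Call a subalgebra of $L\oplus N$ *subdirect* if it projects onto both summands. Let $s_k(L,N)$ be the Euler characteristic of the set of subdirect subalgebras of codimension $k$. Note that $s_0(L,N)=1$. We first find a nonzero $s_k$ with $k\ge1$. In each fixed codimension, the sets and maps below are defined by finite-dimensional linear algebra and polynomial conditions, so they are constructible.

**Step 1. A Lie algebra with no grading.** A nontrivial $\mathbb Z$-grading of a complex Lie algebra is the same as a nontrivial algebraic homomorphism from $\mathbb C^\times$ to its automorphism group. It yields a nonzero diagonalisable derivation. By [DL], there is therefore a nonzero Lie algebra $\mathfrak g$ with no nontrivial grading. Choose one of least dimension $m$, so that $1\le m\le8$.

The identity component of $\operatorname{Aut}\mathfrak g$ contains no nontrivial torus. It is therefore unipotent, and isomorphic as a variety to an affine space. Hence $\chi(\operatorname{Aut}\mathfrak g)$ is the number of components of $\operatorname{Aut}\mathfrak g$, which is positive. Also, all derivations of $\mathfrak g$ are nilpotent, so $\mathfrak g$ is nilpotent by Engel's theorem. Put $G=\mathfrak g[[t]]$.

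**Step 2. We have $s_m(G,G)=\chi(\operatorname{Aut}\mathfrak g)\ne0$.** Use a basis of $\mathfrak g\oplus\mathfrak g$ as a basis of $G\oplus G$. The substitutions $t\mapsto zt$ permute the subdirect subalgebras of codimension $m$. In Hermite coordinates this action is diagonal: the coefficient of $t^r$ in $a_{ij}$ has weight $r-n_i$. By (3), $s_m(G,G)=\chi(Z)$, where $Z$ is the set of those subalgebras that are fixed.

Let $H\in Z$. The $i$-th row of its Hermite matrix is $t^{n_i}$ times a constant vector. So $H$ contains its reduction modulo $t$, which we denote by $H_0\subseteq\mathfrak g\oplus\mathfrak g$ and regard as a set of constant vectors. Since the subalgebra $H_0$ projects onto both summands,
$$J=\{y\in\mathfrak g:(0,y)\in H_0\}$$
is an ideal of $\mathfrak g$, and $H_0/(0\oplus J)$ is the graph of a surjective homomorphism $\varphi\colon\mathfrak g\to\mathfrak g/J$ (Goursat's lemma). We compute the fibres of the map $H\mapsto J$ on $Z$.

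- **$J=\mathfrak g$.** Then $H_0=\mathfrak g\oplus\mathfrak g$, so $H=G\oplus G$. Since $m\ge1$, this fibre is empty.

- **$J=0$.** Then $H_0$ is the graph of an automorphism. Now $H$ lies in $H_0+t(G\oplus G)$, which already has codimension $m$, so the two are equal. Conversely, every automorphism gives a member of $Z$ in this way. This fibre is $\operatorname{Aut}\mathfrak g$.

- **$0\ne J\ne\mathfrak g$.** Put $\mathfrak q=\mathfrak g/J$. Every $H$ in the fibre contains $0\oplus J[[t]]$. Passing to the quotient identifies the fibre with the set of subalgebras of $(\mathfrak g\oplus\mathfrak q)[[t]]$ that have codimension $m$, are stable under all $t\mapsto zt$, and reduce modulo $t$ to the graph of a surjection $\varphi\colon\mathfrak g\to\mathfrak q$.

  By minimality of $m$, the algebra $\mathfrak q$ has a nontrivial grading, with associated automorphisms $\gamma_z$. The maps $\mathrm{id}\oplus\gamma_z$ act on the fibre. By (2), they act diagonally in the Hermite coordinates of a basis adapted to the grading. They replace $\varphi$ by $\gamma_z\circ\varphi$. As $\varphi$ is surjective, there is no fixed point. By (3), this fibre has Euler characteristic $0$.

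By (F), the part of $Z$ with $J\ne0$ has Euler characteristic $0$. This proves the claim.

**Step 3. Passing to a least degree.** Among all triples $(k,L,N)$, where $k\ge1$, the lattices $L,N$ are subalgebras of finite codimension in $G$, and $s_k(L,N)\ne0$, choose one with $k$ least. Such triples exist by Step 2. Both $L$ and $N$ are nilpotent of rank $m\le8$.

Send $H\in X_k^\le(L\oplus N)$ to its pair of projections
$$(A,B)\in X_a^\le(L)\times X_b^\le(N),\qquad a+b\le k.$$
The fibre over $(A,B)$ consists of the subdirect subalgebras of $A\oplus B$ of codimension $k-a-b$. Its Euler characteristic $s_{k-a-b}(A,B)$ equals

- $1$, if $a+b=k$;
- $0$, if $0<a+b<k$, by minimality of $k$;
- $s_k(L,N)$, if $a=b=0$.

So (F) gives
$$\chi\bigl(X_k^\le(L\oplus N)\bigr)=\sum_{a+b=k}\chi\bigl(X_a^\le(L)\bigr)\,\chi\bigl(X_b^\le(N)\bigr)+s_k(L,N).$$
The coefficient of $T^k$ in $R^\le_{L\oplus N}-R^\le_LR^\le_N$ is therefore $s_k(L,N)\ne0$. ∎

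This answers the question for Lie lattices over $\mathbb C[[t]]$, the setting of [E, Theorem 3.3]. The argument does not exhibit the pair $L,N$ explicitly, nor does it show that the pair can be defined over $\mathbb Z$.
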